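\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage{algorithm}
\usepackage[colorlinks=true]{hyperref}

\title{\bf A Short Proof of the $h$-Curvature Guarantee for Monotone Submodular Function Maximization via Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\M}{M$^\natural$}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Soma and Yoshida proved that a monotone submodular function $f=g+h$, with $g$ monotone submodular and $h$ \M-concave, can be maximized under a cardinality constraint to within a factor of $1-\gamma_h/e-\epsilon$, where $\gamma_h$ is the $h$-curvature.
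Their proof relies on two continuous extensions, the ellipsoid method, and a rounding procedure built on the polyhedral theory of \M-concave functions.

We give a short proof that starts from the definitions and uses none of these tools.
We add $h$ to the local search potential of Buchbinder and Feldman and repeatedly make the best single-element swap.
The analysis consists of an induction on the exchange axiom and a telescoping sum, and the resulting algorithm is deterministic.
\end{abstract}

\section{Introduction}

Let $E$ be a set of $n$ elements.
A function $f:2^E\to\bbR$ is \emph{monotone} if adding an element never decreases its value, and \emph{submodular} if $f(X\cup Y)+f(X\cap Y)\le f(X)+f(Y)$ for all $X,Y\subseteq E$.
We consider maximizing a nonnegative function with both properties over the sets of size at most $k$, where $1\le k\le n$.

The greedy algorithm attains the ratio $1-1/e$ for this problem~\cite{NWF78}, and no algorithm making polynomially many value queries does better in the worst case~\cite{NW78}.
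Better ratios are possible when $f$ has small \emph{curvature} $c$, that is, when it is close to a modular function~\cite{CC84}.
In particular, Sviridenko, Vondr\'ak, and Ward~\cite{SVW17} obtained $1-c/e-\epsilon$.
Soma and Yoshida~\cite{SY18} extended this bound by measuring closeness to a much wider class, which contains weighted matroid rank functions and concave functions of $|X|$.

\begin{definition}[\M-concave function~\cite{MS99}]\label{def:M}
A function $h:2^E\to\bbR$ is \emph{\M-concave} if, whenever $X,Y\subseteq E$ and $i\in X\setminus Y$, at least one of the following holds:
\begin{itemize}
\item[(i)] $h(X)+h(Y)\le h(X-i)+h(Y+i)$;
\item[(ii)] $h(X)+h(Y)\le h(X-i+j)+h(Y+i-j)$ for some $j\in Y\setminus X$.
\end{itemize}
\end{definition}

\begin{definition}[$h$-curvature~\cite{SY18}]
Let $f=g+h$, where $g:2^E\to\bbR_+$ is monotone submodular and $h:2^E\to\bbR_+$ is \M-concave.
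The \emph{$h$-curvature} $\gamma_h$ is the least $\gamma\ge0$ such that $g(X)\le\gamma f(X)$ for all $X\subseteq E$.
\end{definition}

\subsection{Our contributions}

We give an elementary proof of the main theorem of Soma and Yoshida~\cite[Theorem~1]{SY18}.
They obtain the bound in expectation for a random set, and we obtain it deterministically.

\begin{theorem}\label{thm:main}
Let $f=g+h$ be monotone submodular, where $g:2^E\to\bbR_+$ is monotone submodular, $h:2^E\to\bbR_+$ is \M-concave, and both are given by value oracles.
For every constant $\epsilon>0$, a deterministic polynomial-time algorithm finds a set $X$ of size $k$ with
\[
f(X)\ge\Bigl(1-\frac{\gamma_h}{e}-\epsilon\Bigr)f(O),
\]
where $O$ maximizes $f$ over the sets of size at most $k$.
\end{theorem}

The proof invokes no outside result.
The algorithm makes $2^{O(1/\epsilon)}k^2n$ oracle calls.
If randomization is allowed, as in~\cite{SY18}, the same algorithm can be run in time polynomial in both $n$ and $1/\epsilon$ (Theorem~\ref{thm:sampling}).

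\subsection{Proof technique}

The proof in~\cite{SY18} guesses $g(O)$ and $h(O)$ and then runs a discretized continuous greedy algorithm~\cite{CCPV11} on the multilinear extension of $g$ and the concave closure of $h$.
Each direction is found by the ellipsoid method, using an algorithm for evaluating the concave closure.
The resulting fractional point is decomposed within a face of the closure, which is a generalized polymatroid, and is rounded by an extension of swap rounding~\cite{CVZ10}.
This yields separate bounds on $\E[g(X)]$ and $\E[h(X)]$.
Theorem~\ref{thm:main} needs only their sum, and we bound the sum directly, without leaving the sets of size $k$.

\paragraph{One matching for both functions}
The exchange axiom matches the elements of the current set $S$ with those of $O$ so that the $k$ corresponding swaps, each applied to $S$, change $h$ by at least $h(O)-h(S)$ in total.
The local search analysis of $g$ works for \emph{any} matching that fixes $S\cap O$.
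We can therefore let $h$ choose the matching and add the two bounds.
This is the only place where \M-concavity is used.

\paragraph{A telescoping potential}
Following Buchbinder and Feldman~\cite{BF24}, we color $S$ with $\ell$ colors and evaluate $g$ on unions of color classes.
Let $d_r$ be the average amount by which a union of $r$ classes falls short of $g(O)$.
The $k$ swaps together raise the average value of such a union by at least $r\bigl((1+1/\ell)d_r-d_{r-1}\bigr)$ in expectation.
A weighted sum of these bounds telescopes, and the factor $(1+1/\ell)^{-\ell}\approx 1/e$ appears just as in the analysis of the greedy algorithm.

\subsection{Related work}

Filmus and Ward~\cite{FW14} showed that local search guided by an auxiliary potential attains $1-1/e$ under a matroid constraint.
Sviridenko, Vondr\'ak, and Ward~\cite{SVW17} added a modular function to that potential in one of their two proofs of the curvature bound.
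Buchbinder and Feldman~\cite{BF24} introduced colors to obtain a deterministic algorithm.
Li~\cite{Li24} and the appendix of~\cite{BF24} extend it to the sum of a submodular and a modular function, and these are the results closest to ours.
Our potential for $g$ is that of~\cite{BF24} up to scaling, and the estimates on $g$ in Lemma~\ref{lem:move} are theirs, rearranged in terms of the shortfalls $d_r$.

Lemma~\ref{lem:matching} is the \M-concave form of Murota's upper-bound lemma for valuated matroids~\cite{Mur96}, a weighted analogue of Brualdi's exchange theorem~\cite{Bru69}.
We prove it directly from Definition~\ref{def:M}.
Thus both ingredients have been available.
Our contribution is to observe that they fit together and replace all of the machinery in~\cite{SY18}, and to give a short joint analysis.

Other simplifications of the continuous greedy method are known.
For modular $h$, Feldman~\cite{Fel21} removed the guessing step, and Harshaw, Feldman, Ward, and Karbasi~\cite{HFWK19} gave a distorted greedy algorithm.
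For a single submodular function over a matroid, Ganz Rozenman, Kulik, Schwartz, and Singh~\cite{GKSS26} removed discretization and rounding by means of a Poisson process guided by the multilinear extension.
For \M-concave $h$, we know of no earlier proof other than the original one.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:alg} contains the algorithm and the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:sampling}, which is not needed for that proof, gives the randomized variant.

\section{Preliminaries}\label{sec:pre}

We write $X+i$ for $X\cup\{i\}$, $X-i$ for $X\setminus\{i\}$, $X\sd Y$ for the symmetric difference, and $[\ell]$ for $\{1,\dots,\ell\}$.
Since $f$ is monotone, we may fix an optimal solution $O$ with $|O|=k$.

Let $g(j\mid A):=g(A+j)-g(A)$, which is zero when $j\in A$.
Because $g$ is monotone and submodular, $g(j\mid A)\ge g(j\mid A')$ for all $A\subseteq A'$ and all $j\in E$.
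Adding the elements of $O$ to $A$ one at a time, or removing those of a subset $B\subseteq A$ one at a time, therefore gives
\begin{align}
\sum_{j\in O}g(j\mid A)&\ge g(A\cup O)-g(A)\ge g(O)-g(A),\label{eq:add}\\
\sum_{i\in B}\bigl(g(A)-g(A-i)\bigr)&\le g(A)-g(A\setminus B).\label{eq:remove}
\end{align}

\section{Algorithm}\label{sec:alg}

We prove the following bound, which does not mention the curvature.

\begin{theorem}\label{thm:sum}
In the setting of Theorem~\ref{thm:main}, let $\ell$ be a positive integer.
Algorithm~\ref{alg:ls} below makes $O(2^\ell\ell^3k^2n)$ oracle calls, runs in time $2^\ell\,\mathrm{poly}(n,\ell)$, and returns a set $X$ of size $k$ with
\[
f(X)\ge f(O)-\frac{g(O)}{e}-\frac{2}{\ell}f(O).
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\ell=\lceil 2/\epsilon\rceil$ in Theorem~\ref{thm:sum} and use $g(O)\le\gamma_hf(O)$.
\end{proof}

\subsection{Local search on colored sets}

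A \emph{colored set} $\bS$ is a set $S\subseteq E$ of size $k$ in which each element has a color from $[\ell]$.
For $J\subseteq[\ell]$, let $S_J$ consist of the elements of $S$ whose colors lie in $J$.
The \emph{move} $(i,j,c)$ removes an element $i\in S$ and then inserts an element $j\notin S-i$ with color $c\in[\ell]$.
The choice $j=i$ is allowed.

For $r=0,\dots,\ell$, let $g_r(\bS)$ be the average of $g(S_J)$ over all $J\subseteq[\ell]$ of size $r$.
In particular, $g_0(\bS)=g(\emptyset)$ and $g_\ell(\bS)=g(S)$.
With $q:=\ell/(\ell+1)$, the potential is
\[
\Phi(\bS):=h(S)+\sum_{r=1}^{\ell}\frac{q^{\ell-r+1}}{r}\,g_r(\bS).
\]
Each coefficient is at most $1$, and $0\le g_r(\bS)\le g(S)$. Hence
\begin{equation}\label{eq:range}
0\le\Phi(\bS)\le\ell f(S)\le\ell f(O).
\end{equation}

\begin{algorithm}[ht]
\caption{Local Search}\label{alg:ls}
\begin{algorithmic}[1]
\STATE Let $\bS^0$ be any colored set, and let $T:=k\ell^2$.
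\FOR{$t=1,\dots,T$}
\STATE Let $\bS^t$ maximize $\Phi$ among the colored sets obtained from $\bS^{t-1}$ by one move.
\ENDFOR
\RETURN a set $X$ that maximizes $f$ among $S^0,\dots,S^T$.
\end{algorithmic}
\end{algorithm}

\subsection{Matching the current set with the optimum}

\begin{lemma}\label{lem:matching}
For every set $S$ of size $k$, there is a bijection $\pi:S\to O$ that fixes each element of $S\cap O$ and satisfies
\[
\sum_{i\in S}\bigl(h(S-i+\pi(i))-h(S)\bigr)\ge h(O)-h(S).
\]
\end{lemma}

\begin{proof}
Call $P\subseteq E$ a \emph{piece} if it is a singleton or a pair with exactly one element in $S$, and let $\delta(P):=h(S\sd P)-h(S)$.
We claim that, for every $Y\subseteq E$, the set $S\sd Y$ can be partitioned into pieces with $\sum_P\delta(P)\ge h(Y)-h(S)$.

We use induction on $|S\sd Y|$, the case $Y=S$ being trivial.
Apply Definition~\ref{def:M} to any element of $S\sd Y$, taking $S$ and $Y$ in the appropriate order.
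Either alternative gives a piece $P\subseteq S\sd Y$ with $h(S)+h(Y)\le h(S\sd P)+h(Y\sd P)$, that is,
\[
h(Y)\le\delta(P)+h(Y\sd P).
\]
Since $S\sd(Y\sd P)=(S\sd Y)\setminus P$, the induction hypothesis for $Y\sd P$ proves the claim.

Now take $Y=O$.
As $|S\setminus O|=|O\setminus S|$, the singleton pieces can be paired off, each $\{i\}\subseteq S\setminus O$ with some $\{j\}\subseteq O\setminus S$.
Apply Definition~\ref{def:M} to the sets $S+j$ and $S-i$ and the element $j$.
Only (i) is possible, because $S-i\subseteq S+j$, and it reads $\delta(\{i\})+\delta(\{j\})\le\delta(\{i,j\})$.
So merging the paired singletons does not decrease $\sum_P\delta(P)$.
The pieces now form a perfect matching between $S\setminus O$ and $O\setminus S$, and extending it by the identity on $S\cap O$ gives $\pi$.
\end{proof}

\subsection{Progress of the local search}

\begin{lemma}\label{lem:move}
From every colored set $\bS$, some move leads to a colored set $\bS'$ with
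\[
k\bigl(\Phi(\bS')-\Phi(\bS)\bigr)\ge f(O)-q^\ell g(O)-f(S).
\]
\end{lemma}

\begin{proof}
Take $\pi$ from Lemma~\ref{lem:matching}, and choose $i\in S$ and $c\in[\ell]$ uniformly and independently.
Since $\pi(i)\notin S-i$, the triple $(i,\pi(i),c)$ is a move.
Let $\bS'$ be its result.
It suffices to prove the inequality in expectation.

Fix $J\subseteq[\ell]$ of size $r\ge1$.
The set $S'_J$ arises from $S_J$ by removing $i$, if present, and then adding $\pi(i)$ if $c\in J$.
The addition takes place with probability $r/\ell$, independently of $i$, and it gains $g(\pi(i)\mid S_J-i)\ge g(\pi(i)\mid S_J)$.
Hence
\begin{align*}
k\E\bigl[g(S'_J)-g(S_J)\bigr]
&\ge\frac r\ell\sum_{j\in O}g(j\mid S_J)-\sum_{i\in S_J}\bigl(g(S_J)-g(S_J-i)\bigr)\\
&\ge\frac r\ell\bigl(g(O)-g(S_J)\bigr)-\sum_{b\in J}\bigl(g(S_J)-g(S_{J-b})\bigr),
\end{align*}
where we applied \eqref{eq:add} to $S_J$ and \eqref{eq:remove} to each color class of $S_J$.

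Put $d_r:=g(O)-g_r(\bS)$ for $r=0,\dots,\ell$, and average over all $J$ of size $r$.
Deleting a uniformly random color from a uniformly random $r$-subset of $[\ell]$ leaves a uniformly random $(r-1)$-subset, so
\[
k\E\bigl[g_r(\bS')-g_r(\bS)\bigr]\ge\frac r\ell\,d_r-r(d_{r-1}-d_r)=r\Bigl(\frac{d_r}{q}-d_{r-1}\Bigr).
\]
Also, $k\E[h(S')-h(S)]\ge h(O)-h(S)$ by Lemma~\ref{lem:matching}.
Adding these bounds with the coefficients of $\Phi$, we obtain
\begin{align*}
k\E\bigl[\Phi(\bS')-\Phi(\bS)\bigr]
&\ge h(O)-h(S)+\sum_{r=1}^\ell\bigl(q^{\ell-r}d_r-q^{\ell-r+1}d_{r-1}\bigr)\\
&=h(O)-h(S)+d_\ell-q^\ell d_0.
\end{align*}
The lemma follows because $d_\ell=g(O)-g(S)$ and $d_0=g(O)-g(\emptyset)\le g(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
By Lemma~\ref{lem:move} and $f(S^{t-1})\le f(X)$, every iteration satisfies
\begin{equation}\label{eq:progress}
f(O)-q^\ell g(O)-f(X)\le k\bigl(\Phi(\bS^t)-\Phi(\bS^{t-1})\bigr).
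\end{equation}
By \eqref{eq:range}, the average of the right-hand side over $t=1,\dots,T$ is at most $k\ell f(O)/T=f(O)/\ell$.
Moreover, $q^{\ell+1}=\bigl(1-\frac1{\ell+1}\bigr)^{\ell+1}\le 1/e$, so $q^\ell\le(1+1/\ell)/e$ and $q^\ell g(O)\le g(O)/e+f(O)/\ell$.
This proves the bound on $f(X)$.
Finally, there are $k\ell^2$ iterations, each examines at most $kn\ell$ moves, and each value of $\Phi$ takes $O(2^\ell)$ oracle calls.
\end{proof}

\section{Polynomial Dependence on $1/\epsilon$}\label{sec:sampling}

The factor $2^\ell$ comes only from computing the averages $g_r$ exactly, and sampling removes it.

\begin{theorem}\label{thm:sampling}
In the setting of Theorem~\ref{thm:main}, a randomized algorithm running in time polynomial in $n$ and $1/\epsilon$ finds a set $X$ of size $k$ with $\E[f(X)]\ge(1-\gamma_h/e-\epsilon)f(O)$.
\end{theorem}

\begin{proof}
We may assume $f(O)>0$.
Let $\ell=\lceil5/\epsilon\rceil$.
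Replacing each $g_r(\bS)$ in $\Phi(\bS)$ by $g(S_J)$, for a uniformly random $J$ of size $r$, gives a sample with mean $\Phi(\bS)$.
The sample costs $\ell+1$ oracle calls and, as in \eqref{eq:range}, lies in $[0,\ell f(O)]$.
Algorithm~\ref{alg:ls} evaluates $\Phi$ at most $m:=k^2n\ell^3$ times.
We replace each evaluation by the mean of $N:=mk^2\ell^5$ fresh independent samples.

By Chebyshev's inequality, a given estimate errs by more than $f(O)/(k\ell)$ with probability at most $k^2\ell^4/N=1/(m\ell)$.
So, with probability at least $1-1/\ell$, none does.
In that event each chosen move is within $2f(O)/(k\ell)$ of the best one, and \eqref{eq:progress} holds with $2f(O)/\ell$ added to its right-hand side.
The proof of Theorem~\ref{thm:sum} then gives $f(X)\ge(1-\gamma_h/e-4/\ell)f(O)$.
Since $f\ge0$, the complementary event costs at most a further $f(O)/\ell$ in expectation.
\end{proof}

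\end{document}
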